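\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{const}{Construction}

\newcommand{\sat}{\mathrm{sat}}

\title{A Short Proof for the Proper Rainbow\\ Saturation Number of $C_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \textit{rainbow $C_4$-saturated} if it is edge-maximal among the graphs having a proper edge-coloring in which every $4$-cycle repeats a color. The \textit{proper rainbow saturation number} $\sat^*(n,C_4)$ is the least number of edges in such a graph on $n$ vertices. Halfpap, Lidick\'y, and Masa\v{r}\'ik proved that $\sat^*(n,C_4)=\frac{11}{6}n+o(n)$. We give a short, self-contained proof of their theorem, which also sharpens it to $\sat^*(n,C_4)=\frac{11}{6}n+O(1)$.
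\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if it avoids some configuration and is edge-maximal with this property. In the classical version, which goes back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, a graph is \textit{$F$-saturated} if it has no subgraph isomorphic to $F$ but acquires one whenever an edge is added. The \textit{saturation number} $\sat(n,F)$ is the least number of edges in an $F$-saturated graph on $n$ vertices.

We work with a colored version of this problem. An edge-coloring is \textit{proper} if each color class is a matching, and a subgraph is \textit{rainbow} if no color appears on it twice. A graph $G$ is \textit{rainbow $F$-saturated} if

\begin{enumerate}
\item some proper edge-coloring of $G$ has no rainbow copy of $F$, and
\item for all non-adjacent vertices $x,y$, the graph $G+xy$ has no such coloring.
\end{enumerate}

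The largest number of edges in an $n$-vertex graph of this kind is the rainbow Tur\'an number of Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV}. The smallest is the \textit{proper rainbow saturation number} $\sat^*(n,F)$, introduced by Bushaw, Johnston, and Rombach~\cite{BJR}. For results on cliques, trees, and long cycles, see Baker et al.~\cite{Baker} and Lane and Morrison~\cite{LM1,LM2}.

For the $4$-cycle, Ollmann~\cite{Ollmann} showed that $\sat(n,C_4)=\lfloor\frac{3n-5}{2}\rfloor$ when $n\ge 5$. The first bounds in the colored setting were $n\le \sat^*(n,C_4)\le 2n-2$, for $n\ge4$~\cite{BJR}. Halfpap, Lidick\'y, and Masa\v{r}\'ik then found the leading constant.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{HLM}}]\label{hlm}
We have $\sat^*(n,C_4)\le \frac{11}{6}n+O(1)$. Moreover, for every $\varepsilon>0$ and all sufficiently large $n$, we have $\sat^*(n,C_4)>\left(\frac{11}{6}-\varepsilon\right)n$.
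\end{thm}

We give a simpler proof of Theorem~\ref{hlm}, in the following explicit form. No outside result is used, and the constants are not optimized.

\begin{restatable}{thm}{mainupper}\label{upper}
For every $n\ge 1$,
\[\sat^*(n,C_4)\le \frac{11}{6}n+9.\]
\end{restatable}

\begin{restatable}{thm}{mainlower}\label{lower}
For every $n\ge 1$,
\[\sat^*(n,C_4)\ge \frac{11}{6}n-63000.\]
\end{restatable}

The only earlier proof of Theorem~\ref{hlm} known to us is the original one, and the bounded error term in Theorem~\ref{lower} appears to be new.

We take from~\cite{HLM} the extremal graph and its coloring. We also keep the plan of their lower bound: delete a dominating set, and show that few of the remaining components are small trees with one outgoing edge per vertex. The proof becomes shorter in three places.

\begin{enumerate}
\item For the upper bound, \cite{HLM} excludes four families of subgraphs from a neighborhood by following forced colors. We use one counting inequality instead (Lemma~\ref{cones}).

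\item The dominating set in~\cite{HLM} comes from an analysis of distance layers, and is either dense or of small linear size. We dominate only the vertices of low degree. The pigeonhole principle then gives a set of bounded size (Lemma~\ref{dominating}).

\item To count small trees, \cite{HLM} selects ``core'' vertices in five rounds and then treats the possible configurations by separate colorings. We allow one exceptional tree for each vertex of the dominating set, which removes the need for a core. One recoloring (Lemma~\ref{recolor}) and the coloring already used for the upper bound handle everything else.
\end{enumerate}

Section~\ref{c4 section} proves Theorem~\ref{upper} and then Theorem~\ref{lower}. Section~\ref{conclusion} closes with a question about the exact value.

\paragraph{Notation.}
All graphs are finite and simple. We write $d(v)$, $N(v)$, and $N[v]$ for the degree, neighborhood, and closed neighborhood of $v$, with a subscript when the graph needs naming. For a vertex set $D$, put $N[D]=\bigcup_{v\in D}N[v]$. A graph $F$ has $|F|$ vertices, $t(F)$ triangles, and $p(F)=\sum_{v}\binom{d_F(v)}{2}$ paths with two edges. The \textit{cone} over $F$ is obtained by joining a new vertex, the \textit{apex}, to every vertex of $F$.

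\section{Bounds for $C_4$}\label{c4 section}

Call an edge-coloring \textit{good} if it is proper and has no rainbow $4$-cycle, and call a graph \textit{good} if it has a good coloring. Subgraphs of good graphs are good, and the rainbow $C_4$-saturated graphs are the edge-maximal good graphs. A proper coloring is good exactly when every $4$-cycle has two opposite edges of the same color.

We start with three basic facts, all of which are also used in~\cite{HLM}.

\begin{prop}\label{basic}
The following hold.
\begin{enumerate}
\item\label{glue} The union of two good graphs with exactly one common vertex is good.
\item\label{codegree} In a good graph, any two vertices have at most three common neighbors.
\item\label{path} In a rainbow $C_4$-saturated graph, any two non-adjacent vertices are joined by a path with exactly three edges.
\end{enumerate}
\end{prop}

\begin{proof}
For (\ref{glue}), use good colorings with disjoint sets of colors; every cycle lies in one of the two graphs.

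For (\ref{codegree}), let $c$ be a good coloring and suppose that $u,v$ have common neighbors $w_1,\dots,w_4$. Each of the six cycles $uw_ivw_j$ gives $c(uw_i)=c(vw_j)$ or $c(uw_j)=c(vw_i)$. But for each $i$ there is at most one $j$ with $c(uw_i)=c(vw_j)$, so at most four such equations hold.

For (\ref{path}), if there were no such path, we could join the two vertices by an edge of a new color without creating a $4$-cycle.
\end{proof}

The next lemma gives a sufficient condition and a necessary condition for a cone to be good. The coloring in its first part follows the pattern used in~\cite{HLM} for the extremal graph.

\begin{lemma}\label{cones}
Let $F$ be a graph.
\begin{enumerate}
\item\label{sufficient} If $F$ has a vertex $z$ such that $d_F(z)\le 3$ and all degrees in $F-z$ are at most $1$, then the cone over $F$ is good.
\item\label{necessary} If the cone over $F$ is good, then $p(F)\le |E(F)|+t(F)$.
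\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the apex.

For (\ref{sufficient}), name the vertices of $F$ by distinct integers so that $z=0$ and $N_F(z)\subseteq\{1,2,3\}$. Give each edge $ui$ color $i$. Give the edges $01,02,03$, when present, colors $2,3,1$ respectively. Give every edge of $F-z$ color $0$; see Figure~\ref{coloring}. This coloring $c$ is proper.

Since $F-z$ has no two-edge path, $F$ has no $4$-cycle. So every $4$-cycle of the cone has the form $uijk$, where $ijk$ is a path in $F$ containing $0$. If $j=0$, then by symmetry $k\equiv i+1 \pmod 3$, and $c(ij)=k=c(uk)$. Otherwise, by symmetry $i=0$, and $c(jk)=0=c(ui)$. Thus $c$ is good.

For (\ref{necessary}), fix a good coloring $c$. Say that an edge $xy$ of $F$ \textit{marks} the triple $\{x,y,w\}\subseteq V(F)$ if $c(xy)=c(uw)$. The colors at $u$ are distinct, so each edge marks at most one triple. For any path $xyw$ in $F$, the cycle $uxyw$ shows that $xy$ or $yw$ marks $\{x,y,w\}$. Hence each of the $p(F)-3t(F)$ triples spanning exactly two edges is marked at least once. Each triangle is marked at least twice, since any two of its edges include one that marks it. Therefore $|E(F)|\ge p(F)-3t(F)+2t(F)$.
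\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,inner sep=1.5pt},
 col/.style={midway,fill=white,inner sep=1.5pt,text=blue}]
\node[vtx] (a0) at (0,0) {0};
\node[vtx] (a1) at (-1.6,0) {1};
\node[vtx] (a2) at (1.4,0.8) {2};
\node[vtx] (a3) at (1.4,-0.8) {3};
\node[vtx] (a4) at (3,0.8) {4};
\node[vtx] (a5) at (3,-0.8) {5};
\draw (a0) -- (a1) node[col]{2};
\draw (a0) -- (a2) node[col]{3};
\draw (a0) -- (a3) node[col]{1};
\draw (a2) -- (a4) node[col]{0};
\draw (a3) -- (a5) node[col]{0};
\node[vtx] (b0) at (7,0) {0};
\node[vtx] (b1) at (5.6,0.8) {1};
\node[vtx] (b2) at (5.6,-0.8) {2};
\node[vtx] (b3) at (8.6,0) {3};
\node[vtx] (b4) at (10.2,0) {4};
\draw (b0) -- (b1) node[col]{2};
\draw (b0) -- (b2) node[col]{3};
\draw (b0) -- (b3) node[col]{1};
\draw (b1) -- (b2) node[col]{0};
\draw (b3) -- (b4) node[col]{0};
\end{tikzpicture}
\caption{The coloring of Lemma~\ref{cones} on the tree $S$ (left) and on a triangle with a pendant path (right). The apex, not drawn, is joined to vertex $i$ in color $i$.}\label{coloring}
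\end{figure}

Let $S$ be the $6$-vertex tree obtained from $K_{1,3}$ by subdividing two of its edges once each. The following is the construction of~\cite{HLM}, except that leftover vertices are handled by adding edges greedily, a standard device (see~\cite{KT}).

\begin{const}\label{const}
Write $n-1=6q+r$ with $0\le r\le 5$. Take the cone, with apex $u$, over the disjoint union of $q$ copies of $S$ and $r$ isolated vertices. This graph is good by Lemma~\ref{cones}(\ref{sufficient}) and Proposition~\ref{basic}(\ref{glue}). Add edges to it until it is an edge-maximal good graph, and call the result $G_n$.
\end{const}

\mainupper*

\begin{proof}
The graph $G_n$ is rainbow $C_4$-saturated by definition, so we need only count its edges. Let $F$ be the union of the $q$ copies of $S$, and note that $p(F)=|E(F)|=5q$. Suppose that an added edge $xy$ has both ends in $F$. Lemma~\ref{cones}(\ref{necessary}), applied to $F+xy$, gives
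\[d_F(x)+d_F(y)\le 1+|N_F(x)\cap N_F(y)|.\]
As $F$ is a forest without isolated vertices, the left side is at least $2$ and the right side is at most $2$. So $x$ and $y$ are leaves with a common neighbor, but $S$ has no such pair.

Thus every added edge meets one of the $r$ leftover vertices. Each of these has at most three neighbors other than $u$, by Proposition~\ref{basic}(\ref{codegree}). Hence
\[|E(G_n)|\le (n-1)+5q+3r=\frac{11}{6}(n-1)+\frac{13}{6}r\le \frac{11}{6}n+9.\qedhere\]
\end{proof}

The lower bound needs two more lemmas. The first generalizes a recoloring applied in~\cite[Claim~2]{HLM} to two triangles with a common vertex. Similar recolorings are used for $K_4$ in~\cite{Baker}.

\begin{lemma}\label{recolor}
Of any two non-adjacent vertices in a rainbow $C_4$-saturated graph $G$, at least one lies on a $4$-cycle.
\end{lemma}

\begin{proof}
Suppose that $x,y$ are non-adjacent and neither lies on a $4$-cycle. Consider the three-edge paths from $x$ to $y$. No two have the same first edge, since distinct paths $xaby$ and $xab'y$ would give the $4$-cycle $abyb'$. By symmetry, no two have the same last edge.

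Take a good coloring of $G$. For each of these paths, choose a separate new color and recolor its first and last edges with it. Then add $xy$ in one more new color. The resulting coloring is proper. A $4$-cycle using $xy$ consists of $xy$ and one of our paths, so it repeats a color. Any other $4$-cycle lies in $G$, so it avoids $x$ and $y$ and keeps its old colors. Thus $G+xy$ is good, a contradiction.
\end{proof}

The second lemma dominates the vertices of low degree. Its proof starts from a maximal family of disjoint sets, as in the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}. For a related boundedness result on low-degree vertices in clique-saturated graphs, see Pikhurko~\cite{Pikhurko}.

\begin{lemma}\label{dominating}
Every rainbow $C_4$-saturated graph has a set $D$ of at most $22000$ vertices such that all vertices outside $N[D]$ have degree at least $11$.
\end{lemma}

\begin{proof}
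Greedily choose distinct vertices $v_1,\dots,v_m$ of degree at most $10$ with pairwise disjoint neighborhoods, stopping when $m=11$ or when no further choice is possible. Let $A=\bigcup_i N[v_i]$, and let $D$ consist of $A$ and all vertices with at least two neighbors in $A$. Then $|A|\le 121$, so Proposition~\ref{basic}(\ref{codegree}) gives $|D|\le 121+3\binom{121}{2}<22000$.

Suppose that $x\notin N[D]$ and $d(x)\le 10$. Since $N[x]$ is disjoint from $A$, the vertex $x$ was still available when we stopped, so $m=11$. By Proposition~\ref{basic}(\ref{path}), there is a path $v_ia_ib_ix$ for each $i$. The eleven vertices $a_i\in N(v_i)$ are distinct, while two of the vertices $b_i\in N(x)$ must coincide. So some neighbor of $x$ has two neighbors in $A$ and therefore lies in $D$, a contradiction.
\end{proof}

\mainlower*

\begin{proof}
Let $G$ be a rainbow $C_4$-saturated graph on $n$ vertices. Take $D$ from Lemma~\ref{dominating} and put $R=V(G)\setminus N[D]$. By a \textit{component} we mean a component of the subgraph induced on $N[D]\setminus D$. For a component $C$, let $f(C)$ be the number of edges of $G$ meeting $C$, and let $r(C)$ be the number of edges between $C$ and $R$. Since $C$ is connected and each of its vertices has a neighbor in $D$,
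\begin{equation}\label{count}
f(C)\ge 2|C|-1+r(C).
\end{equation}
Call $C$ \textit{deficient} if $|C|\le 5$ and $f(C)=2|C|-1$, and let $k$ be the number of deficient components.

Give each edge of $G$ weight $1$. An edge sends $\frac16$ to each of its ends in $R$, and sends the rest to the component it meets, if there is one. (No edge meets two components.) Every vertex of $R$ receives at least $\frac{11}{6}$. A component $C$ receives
\[f(C)-\tfrac16 r(C)\ge 2|C|-1+\tfrac56 r(C).\]
This is always more than $\frac{11}{6}|C|-1$, and it is at least $\frac{11}{6}|C|$ if $|C|\ge 6$ or $r(C)\ge1$. Any other component that is not deficient receives $f(C)\ge 2|C|$. Summing, we get
\begin{equation}\label{total}
|E(G)|\ge \frac{11}{6}(n-|D|)-k.
\end{equation}

We now show that $k\le |D|+1$. A deficient component $C$ has $r(C)=0$ and attains equality in~\eqref{count}. So $C$ is a tree, and each of its vertices has exactly one neighbor outside $C$. This neighbor lies in $D$, and we call it the \textit{anchor} of the vertex. Deleting the edges of $C$ whose ends have different anchors splits $C$ into subtrees, which we call \textit{pieces}. We sort the deficient components by the size of a smallest piece.

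\begin{claim}\label{one}
At most $|D|$ deficient components have a piece with one vertex.
\end{claim}

\noindent\textit{Proof of Claim~\ref{one}.}
Otherwise, two different deficient components have pieces $\{x\}$ and $\{y\}$ with the same anchor $v$. By Proposition~\ref{basic}(\ref{path}), there is a path $xaby$. The vertex $a$ is either $v$ or in the component of $x$, and $b$ is either $v$ or in the component of $y$. No edge joins the two components, so by symmetry we may assume $b=v$. Then $a$ is a neighbor of $x$ in the same component and with the same anchor. This contradicts the fact that $\{x\}$ is a piece. \hfill$\diamondsuit$

\begin{claim}\label{two}
At most one deficient component has a smallest piece with two vertices.
\end{claim}

\noindent\textit{Proof of Claim~\ref{two}.}
Let $C$ be such a component, and let $\{x,y\}$ be a piece of $C$ with anchor $v$. As $|C|\le 5$, the tree $C$ has at most two pieces, so at most one of its edges joins different pieces. We may therefore assume $N_G(x)=\{y,v\}$. Any common neighbor of $y$ and $v$ lies in $C$ and has anchor $v$, so it belongs to the piece of $y$ and equals $x$. Hence $x$ lies on no $4$-cycle. Two such components would give two non-adjacent vertices lying on no $4$-cycle, contrary to Lemma~\ref{recolor}. \hfill$\diamondsuit$

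\begin{claim}\label{three}
No deficient component has a smallest piece with three or more vertices.
\end{claim}

\noindent\textit{Proof of Claim~\ref{three}.}
Such a component $C$ is a single piece, since $|C|\le5$. Let $v$ be its anchor. Then $G$ is the union of $G-V(C)$ and the cone over $C$ with apex $v$, and these share only $v$. By Proposition~\ref{basic}(\ref{codegree}), $C$ is not $K_{1,4}$. So $C$ is a path on three to five vertices, or $K_{1,3}$, or $K_{1,3}$ with one edge subdivided.

If $C$ is a path, let $e$ join its first and third vertices. Otherwise, let $e$ join two leaves with a common neighbor. Either way, $C+e$ is a triangle with a pendant path of at most two edges attached at one vertex $z$. The cone over $C+e$ is good by Lemma~\ref{cones}(\ref{sufficient}). So $G+e$ is good by Proposition~\ref{basic}(\ref{glue}), a contradiction. \hfill$\diamondsuit$

\medskip
The three claims give $k\le |D|+1$. By~\eqref{total} and $|D|\le 22000$,
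\[|E(G)|\ge \frac{11}{6}n-\frac{17}{6}|D|-1\ge \frac{11}{6}n-63000.\qedhere\]
\end{proof}

\section{Conclusion}\label{conclusion}

Theorems~\ref{upper} and~\ref{lower} determine $\sat^*(n,C_4)$ up to an additive constant. They do not give the exact value, which was asked for in~\cite{HLM}. When $n\equiv 1\pmod 6$, no edges are added in Construction~\ref{const}, and $G_n$ has exactly $\frac{11}{6}(n-1)$ edges. This suggests a first case to settle.

\begin{prob}
Is $\sat^*(n,C_4)=\frac{11}{6}(n-1)$ for all sufficiently large $n\equiv 1\pmod 6$?
\end{prob}

\end{document}
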